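\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title{Why is the irreducible form of a virtual link unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg showed that a virtual link has exactly one irreducible
representative in a thickened surface. We give a short proof that never
compares two destabilizing annuli. By lifting one isotopy to a covering space,
we show that a diagram with the fewest crossings survives every
destabilization.
\end{abstract}

\maketitle

A \emph{virtual link}, in the sense of Kauffman \cite{Kauffman}, is a link
diagram that need not be planar, taken up to Reidemeister moves. By work of
Kamada and Kamada \cite{KK} and of Carter, Kamada, and Saito \cite{CKS}, it can
also be described as a stable equivalence class of links in thickened surfaces.
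We use the second description, as follows.

A \emph{pair} $X=(S,L)$ consists of a closed, oriented, possibly disconnected
surface $S$ and a smooth link $L\subset S\times I$ that meets every component
of $S\times I$. We identify pairs that differ by an isotopy of $L$ and an
orientation-preserving diffeomorphism of $S$. A \emph{diagram} of $X$ is a
generic projection to $S$ of a link isotopic to $L$, with its overcrossings and
undercrossings marked.

Let $D$ be any diagram of $X$, and let $C\subset S\sm D$ be a circle such that
every component of $S\sm C$ meets $D$. Cut $S$ along $C$ and cap the two new
boundary circles with disks. On the resulting surface $S'$, the diagram $D$
defines a pair $X'$, called a \emph{destabilization} of $X$. Since $D$ is
arbitrary, this includes destabilization along annuli in the link complement
that are vertical only up to isotopy. \emph{Stable equivalence} is the
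equivalence relation generated by destabilization. A \emph{descendant} of $X$
is the result of zero or more destabilizations, and $X$ is \emph{irreducible}
if it has no destabilization.

\begin{theorem}[Kuperberg \cite{Kuperberg}]\label{th:main}
There is exactly one irreducible pair in each stable equivalence class, and it
is a descendant of every pair in the class.
\end{theorem}

Kuperberg's proof has two parts. One is an induction, a case of Newman's
diamond lemma \cite{Newman,Matveev}, which we keep. The other is a
cut-and-paste analysis of the curves in which two essential annuli, disks, or
spheres intersect. We replace all of that analysis by a count of crossings.
The ingredients have been used before. The covering space below, including its
construction from a geodesic, is the one to which Chernov and Sadykov \cite{CS}
lift isotopies in their Legendrian version of Theorem~\ref{th:main}. They use
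it to move a link off two circles at once, and then simplify the intersection
of the circles by surgery. Manturov \cite{Manturov} and Boden and Rushworth
\cite{BR} delete crossings by parity, or equivalently by lifting to a double
cover, in order to show that diagrams with the fewest crossings have the least
genus. Their arguments invoke Theorem~\ref{th:main}. What is new here is the
statement $(*)$ below, and the observation that it proves the theorem.

\begin{proof}
The plan is to find a single diagram that can be drawn on all of the
destabilizations of a pair, and so gives them a common descendant.

Call two diagrams, possibly on different surfaces, \emph{congruent} if an
orientation-preserving diffeomorphism between neighborhoods of them takes one
to the other, respecting overcrossings. We will prove:
\begin{itemize}
\item[$(*)$] \emph{If $M$ has the fewest crossings among the diagrams of $X$,
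then every destabilization of $X$ has a diagram congruent to $M$.}
\end{itemize}

First we deduce the theorem. Destabilization raises $\chi(S)$ by $2$. If $L$
has $n$ components, then $S$ has at most $n$ components, so $\chi(S)\le 2n$.
Therefore every sequence of destabilizations stops, and every pair has an
irreducible descendant.

Given a diagram $D$ of $X$, cap each boundary circle of a regular neighborhood
$N$ of $D$ with a disk. The resulting pair $\widehat D$, the \emph{Carter
surface} \cite{Carter,KK}, depends only on the congruence class of $D$. It is a
descendant of $X$. Indeed, if all components of $S\sm\operatorname{int}N$ are
disks, then $\widehat D=X$. If not, one of them has positive genus or has at
least two boundary circles. Destabilize along a circle in it, chosen to be
non-separating in the first case and boundary-parallel in the second. This
leaves $N$ intact, and we repeat until only disks remain.

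We now show by induction on $2n-\chi(S)$ that $X$ has only one irreducible
descendant $r(X)$. This is clear if $X$ is irreducible. Otherwise each
irreducible descendant of $X$ is $r(X')$ for some destabilization $X'$. Fix $M$
as in $(*)$. By $(*)$ and the previous paragraph, $\widehat M$ is a descendant
of $X'$. Hence $r(X')=r(\widehat M)$, which does not depend on $X'$. Thus $r$
is well defined and is unchanged by destabilization. It is then constant on
each stable equivalence class, and it fixes irreducible pairs, which gives the
theorem.

To prove $(*)$, let $X'$, with surface $S'$, be the destabilization given by a
diagram $D$ and a circle $C$. We may assume that $L$ projects to $D$. The
surfaces $S$ and $S'$ share a neighborhood of $D$, so $L$ is also the link of
$X'$. We will construct an open set $U\subset S'$ containing $D$, and an
orientation-preserving covering map $p\colon U\to S$, with two properties:
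\begin{enumerate}
\item The map $p$ is the identity near $D$.
\item Every diagram on $U$ of a link isotopic to $L$ in $U\times I$ has at
least as many crossings as $M$.
\end{enumerate}

Granting this, let $\Lambda$ be a disjoint union of circles, and let
$f_t\colon\Lambda\to S\times I$ be an isotopy from $L$ to a link that projects
to $M$. By (1), the link $L\subset U\times I$ is a lift of $f_0$ through the
covering map $p\times\id$. So the whole isotopy lifts to a family
$\tilde f_t\colon\Lambda\to U\times I$ that starts at $L$. Each $\tilde f_t$ is
an embedding, because $f_t$ is. Let $\tM$ be the projection of $\tilde f_1$ to
$U$. If two points of $\Lambda$ have the same image in $\tM$, then they have
the same image in $M$. Moreover, $p\times\id$ is a local diffeomorphism that
preserves heights. So $\tM$ is a diagram, and its crossings, viewed as pairs of
points of $\Lambda$, are among those of $M$, with the same strands on top. By
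(2), no crossing of $M$ is missing. Hence $p$ is injective on the compact set
$\tM$ and, being a local diffeomorphism, on a neighborhood of it. Thus $\tM$ is
congruent to $M$. It is a diagram of $X'$ because $U\subset S'$.

It remains to construct $U$ and $p$. Let $S_0$ be the component of $S$ that
contains $C$.

Suppose that $C$ does not bound a disk. Take $U=S\sm C$, which is also $S'$
without its two caps. Then (2) holds because an isotopy in $U\times I$ is an
isotopy in $S\times I$. Since $S_0$ is not a sphere, it has a flat or
hyperbolic metric in which $C$ is a geodesic. Let $F$ be $S$ cut open along
$C$, and form $\widetilde S$ by attaching a copy of $C\times[0,\infty)$ to each
of the two boundary circles of $F$. Extend the natural map $F\to S$ to
$\widetilde S$ by sending $(x,t)$ to the point reached at time $t$ by the
geodesic that leaves $F$ perpendicularly at $x$. On the two ends, the metric
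pulls back to $dt^2+dx^2$ or $dt^2+\cosh^2t\,dx^2$, so it is nondegenerate and
complete. Over $S_0$ our map is therefore a local isometry from a complete
surface, hence a covering map, and over the rest of $S$ it is the identity.
Shrinking the two ends into a thin collar of $\partial F$ identifies
$\widetilde S$ with $\operatorname{int}F=U$ without moving any point near $D$.
This gives $p$ and property (1).

Finally, suppose that $C$ bounds a disk $B\subset S_0$. Then $S'=S\sqcup S^2$,
where $S$ carries the sublink $L_1$ that lies outside of $B\times I$, and the
sphere $S^2\supset B$ carries the sublink $L_2$ that lies inside. The universal
cover of $S_0$ is a sphere or a plane. Identify it with $S^2$, or with $S^2$
minus a point, so that one lift of $B$ is identified with $B$. Let $U$ be the
union of this cover and $S$, and let $p$ be the covering projection on the
former and the identity on the latter. Then (1) holds. For (2), note that $L$
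is the split union of $L_1$ with the classical link $L_2$ in a ball. The ball
can be shrunk and moved anywhere in $(S_0\times I)\sm L_1$, so the isotopy
class of this union depends only on that of $L_1$ and on the classical link
type of $L_2$. Given a diagram as in (2), we can therefore redraw its spherical
part in a small disk in $S_0$ that misses the other part. The result is a
diagram of $X$ with the same number of crossings, and this number is at least
that of $M$.
\end{proof}

Nothing in the proof changes if the components of $L$ are oriented or colored.
The argument for the Carter surface also shows that a pair is irreducible
exactly when all of its diagrams have only disks as regions. Equivalently,
every vertical annulus in the link complement cuts off a ball that misses the
link, which is the other form in which Kuperberg states irreducibility.

The theorem of Manturov and Boden--Rushworth comes out of the same proof.
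Suppose that $M$ has the fewest crossings among all diagrams of a virtual link.
If $\widehat M$ had a destabilization $X'$, then by $(*)$ the pair $\widehat M$
would be a descendant of $X'$, although its surface has smaller Euler
characteristic. So $\widehat M$ is the irreducible representative. It has the
least total genus in its class, since destabilization never raises the genus.

\begin{thebibliography}{99}

\bibitem{BR} H.~U. Boden and W.~Rushworth, \emph{Minimal crossing number
implies minimal supporting genus}, Bull. London Math. Soc. \textbf{53} (2021),
1174--1184, arXiv:2012.09000.

\bibitem{Carter} J.~S. Carter, \emph{Classifying immersed curves}, Proc. Amer.
Math. Soc. \textbf{111} (1991), 281--287.

\bibitem{CKS} J.~S. Carter, S.~Kamada, and M.~Saito, \emph{Stable equivalence
of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications
\textbf{11} (2002), 311--322.

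\bibitem{CS} V.~Chernov and R.~Sadykov, \emph{Virtual Legendrian isotopy},
Fund. Math. \textbf{234} (2016), 127--137, arXiv:1406.0875.

\bibitem{KK} N.~Kamada and S.~Kamada, \emph{Abstract link diagrams and virtual
knots}, J. Knot Theory Ramifications \textbf{9} (2000), 93--106.

\bibitem{Kauffman} L.~H. Kauffman, \emph{Virtual knot theory}, European J.
Combin. \textbf{20} (1999), 663--690.

\bibitem{Kuperberg} G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom.
Topol. \textbf{3} (2003), 587--591, arXiv:math/0208039.

\bibitem{Manturov} V.~O. Manturov, \emph{Parity and projection from virtual
knots to classical knots}, J. Knot Theory Ramifications \textbf{22} (2013),
1350044, arXiv:1011.4640.

\bibitem{Matveev} S.~V. Matveev, \emph{Roots and decompositions of
three-dimensional topological objects}, Russian Math. Surveys \textbf{67}
(2012), 459--507.

\bibitem{Newman} M.~H.~A. Newman, \emph{On theories with a combinatorial
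definition of ``equivalence''}, Ann. of Math. (2) \textbf{43} (1942), 223--243.

\end{thebibliography}

\end{document}
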